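\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofidea}{\begin{proof}[Proof idea]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ETR}{\textup{ETR}}
\newcommand{\succETR}{\textup{succ-ETR}}
\newcommand{\sumETR}{\ensuremath{\Sigma}\textup{-ETR}}
\newcommand{\ER}{\exists\R}
\newcommand{\succR}{\textup{\textsf{succ-}}\exists\R}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\realNP}{\mathsf{NP}_{\mathrm{real}}}
\newcommand{\realNEXP}{\mathsf{NEXP}_{\mathrm{real}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\ESO}{\mathsf{ESO}}
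\newcommand{\LESO}{\textup{\textsf{L-ESO}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\per}{per}
\newcommand{\num}[1]{\overline{#1}}

\title{The Succinct Existential Theory of the Reals by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\"aser, D\"orfler, Li\'skiewicz, and van der Zander [ISAAC 2024] showed that
$\succR$, the succinct counterpart of $\ER$, consists of the languages accepted
by nondeterministic real RAMs in exponential time. Their proof re-examines, part
by part, a simulation of real RAMs due to Erickson, van der Hoog, and Miltzow.

We give a short proof from the definitions. The word operands of an instruction
can take only exponentially many values. We list them all, and leave word
arithmetic and addressing to the circuit that describes the formula. What remains
is a single formula of the shape $\bigwedge\bigvee\bigwedge$. The separation
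$\ER\neq\succR$ then follows by padding, without a hierarchy theorem for real
machines. The same formula yields two further results of Bl\"aser et al.: the
$\succR$-completeness of model checking for existential second-order logic over
the reals, and the machine characterization of the existential theory with
exponential sums.
\end{abstract}

\section{Introduction}

The problem $\ETR$ asks whether a sentence
\begin{equation}\label{eq:etr}
  \exists x_0\dots\exists x_m\ \varphi(x_0,\dots,x_m)
\end{equation}
holds over the real numbers, where $\varphi$ is built from the variables and the
symbols $0,1,+,\cdot,=,<,\le,\wedge,\vee,\neg$. The languages that reduce to it
in polynomial time form the class $\ER$; see \cite{Miltzow} for an introduction.
In their study of probabilistic and causal reasoning, van der Zander, Bl\"aser,
and Li\'skiewicz \cite{ZBL} let $\varphi$ be exponentially large and described by
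a Boolean circuit. This gives the problem $\succETR$ and the class $\succR$, with
\[
  \NP\subseteq\ER\subseteq\PSPACE\subseteq\NEXP\subseteq\succR\subseteq\EXPSPACE .
\]
Bl\"aser, D\"orfler, Li\'skiewicz, and van der Zander \cite{BDLZ} identified the
machine model behind the new class. They proved that $\succR=\realNEXP$, where
$\realNEXP$ is nondeterministic exponential time on a real RAM. This is the first
of the main results of their paper, and it is the theorem that we reprove.

A real RAM computes with real numbers and with $w$-bit words. The real
instructions are easy to express in $\ETR$. The effort goes into the words,
because $\ETR$ has no integer variables, no bit operations, and no addressing.
Our observation is that none of this has to be expressed. An instruction reads at
most two words, so it splits into $2^{2w}$ cases. Within one case, the operands,
the addresses, and the result of a word operation are all constants, and the
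circuit describing the formula can compute them. The formula only checks that
certain variables equal certain constants.

\paragraph*{Earlier Work}
Describing a run by one block of variables per time step is the method of Cook
\cite{Cook}. It was carried over to machines over the reals by Blum, Shub, and
Smale \cite{BSS}; see \cite{KMMB} for general structures. That the regularity of
such descriptions leads to $\NEXP$-completeness of succinct problems goes back to
Papadimitriou and Yannakakis \cite{PY}.

Closest to our proof is that of Erickson, van der Hoog, and Miltzow \cite{EHM} for
$\ER=\realNP$. Their formula has four parts. These generate powers of two, force
variables to hold words, fix the input, and simulate the instructions, with word
operations expressed by arithmetic constraints. Indirect addressing is treated by
a disjunction over all addresses. We keep their variables, and we extend this last
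device to every use of a word. The proof of $\succR=\realNEXP$ in \cite{BDLZ}
takes the construction of \cite{EHM} as given and argues that each of its parts
can be produced by a small circuit. A further lemma removes negations from
succinct formulas. Ibeling, Icard, and Moss\'e \cite{IIM} restate the theorem and
apply it to counterfactual reasoning.

\paragraph*{Results and Organization}
The theorems below are due to Bl\"aser et al.\ \cite{BDLZ}. We contribute shorter
proofs, which rely on no statement of \cite{BDLZ}, \cite{EHM}, or \cite{ZBL}.
\begin{itemize}
\item We prove $\succR=\realNEXP$ (Sec.~\ref{sec:main}). The proof needs no powers
  of two, no integrality constraints, no arithmetization of word operations, and
  no removal of negations. It proves $\ER=\realNP$ along the way.
\item We deduce $\ER\subsetneq\succR$ from classical facts (Sec.~\ref{sec:sep}).
  In \cite{BDLZ} this comes from a time hierarchy theorem for real RAMs, proved
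  with two universal machines and delayed diagonalization.
\item We obtain the completeness of existential second-order logic
  (Sec.~\ref{sec:eso}) and the machine characterization of $\ETR$ with sums
  (Sec.~\ref{sec:sum}) from the same formula.
\end{itemize}
We do not revisit the other results of \cite{BDLZ}, such as the general hierarchy
theorem, the characterizations of $\PSPACE$, and those on probabilistic languages.

\section{Preliminaries}

\paragraph*{Succinct Formulas}
An instance of $\succETR$ is a Boolean circuit that describes the syntax tree of a
formula $\varphi$ as in \eqref{eq:etr}. Nodes and variables are numbered by $N$-bit
strings. Given a number, the circuit returns the label, the parent, and the
children of that node, or reports that the number is unused \cite[Sec.~4]{ZBL}.
The question is whether $\varphi$ is satisfiable. The class $\succR$ is the closure
of $\succETR$ under polynomial-time many-one reductions.

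In the formulas we construct, $s\le s'$ abbreviates $s<s'\vee s=s'$. For an
integer $u\ge0$, the \emph{numeral} $\num{u}$ is the term of size $O(\log(u+2))$
that builds $u$ from $0$ and $1$ by Horner's rule in base $1+1$.

\paragraph*{Real RAMs}
We use the machines of \cite{EHM}, with the guessing instructions of \cite{BDLZ}.
A \emph{word} is an integer in $\{0,\dots,2^w-1\}$. For each word $a$ there is a
word register $W[a]$ and a real register $R[a]$. A machine is a fixed program made
of the instructions in the left column of Table~\ref{tab}. There, $i,j,k,m$ are
constants and $\boxplus$ is an arithmetic or bitwise operation on words. All we
need is that $\boxplus$ is computable in time $\poly(w)$.

A \emph{configuration} consists of the number $P$ of the current line and the
contents of all registers. Initially $P=1$, the first word registers hold the
input and its length, and the other registers hold $0$. A run that reaches
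\textsf{accept} stays there. A run that reaches \textsf{reject} or an undefined
operation has no next configuration.

A language is recognized in time $t$ if some machine, with some constant $c$,
recognizes it in time $t(n)$ for every word size $w\ge c\log t(n)+c$. Taking $t$ in
$\poly(n)$ and in $2^{\poly(n)}$ gives $\realNP$ and $\realNEXP$. A real RAM can
simulate a Turing machine, so both classes are closed under polynomial-time
reductions, and $\NEXP\subseteq\realNEXP$.

\section{Exponential Time on Real RAMs}\label{sec:main}

\begin{theorem}[Main]\label{thm:main}
$\succETR$ is $\realNEXP$-complete. Hence $\succR=\realNEXP$.
\end{theorem}

Fix a machine $M$, an input $I$ of length $n$, a number of steps $T=2^p$, and a
word size $w$ large enough for the input and the constants of $M$. Append
\textsf{reject} lines until the length of the program is a power of two.

A \emph{case} is a triple $\sigma=(\ell,u,v)$ of a line $\ell$ and two words $u,v$.
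For each case, Table~\ref{tab} names the register that is written, if any, and
gives a condition $\theta_\sigma(X,X')$. Here $X=(P,(W_a)_a,(R_a)_a)$ and $X'$ are
vectors of real variables for the configurations before and after the step. Note
that $u$ and $v$ are not variables of $\theta_\sigma$. Thus $Z_u$ is one particular
variable, and $\num{u\boxplus v}$ is one particular numeral.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
instruction on line $\ell$ & writes & condition $\theta_\sigma$ for $\sigma=(\ell,u,v)$\\
\midrule
$W[i]\gets W[j]\boxplus W[k]$ & $W_i$ &
   $W_j=\num u\ \wedge\ W_k=\num v\ \wedge\ W'_i=\num{u\boxplus v}$\\
$Z[i]\gets Z[W[j]]$ & $Z_i$ & $W_j=\num u\ \wedge\ Z'_i=Z_u$\\
$Z[W[i]]\gets Z[j]$ & $Z_u$ & $W_i=\num u\ \wedge\ Z'_u=Z_j$\\
\textsf{guess} $W[i]$ & $W_i$ & $W'_i=\num u$\\
\textsf{guess} $R[i]$ & $R_i$ & $0=0$\\
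$Z[i]\gets s$ & $Z_i$ & $Z'_i=s$\\
$R[i]\gets R[j]-R[k]$ & $R_i$ & $R'_i+R_k=R_j$\\
$R[i]\gets R[j]/R[k]$ & $R_i$ & $R'_i\cdot R_k=R_j\ \wedge\ 0<R_k\cdot R_k$\\
$R[i]\gets\sqrt{R[j]}$ & $R_i$ & $R'_i\cdot R'_i=R_j\ \wedge\ 0\le R'_i$\\
\midrule
\textsf{if} $W[i]\bowtie W[j]$ \textsf{goto} $m$ & &
   $W_i=\num u\ \wedge\ W_j=\num v\ \wedge\ P'=\num{\ell'}$\\
\textsf{if} $R[i]>0$ \textsf{goto} $m$ & &
   $(0<R_i\wedge P'=\num m)\ \vee\ (R_i\le0\wedge P'=\num{\ell+1})$\\
\textsf{if} $R[i]=0$ \textsf{goto} $m$ & &
   $(R_i=0\wedge P'=\num m)\ \vee\ (0<R_i\cdot R_i\wedge P'=\num{\ell+1})$\\
\textsf{goto} $m$ & & $P'=\num m$\\
\textsf{accept} & & $P'=\num\ell$\\
\textsf{reject} & & $0=1$\\
\bottomrule
\end{tabular}
\caption{The instructions and their conditions. In the upper half, the conjunct
$P'=\num{\ell+1}$ is understood. $Z$ stands for $W$ or $R$. The term $s$ is a word
constant or a word register; for $Z=R$ it may also be a real register, or the sum
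or product of two. In the word comparison, ${\bowtie}$ is $=$ or $<$, and $\ell'$
is $m$ if $u\bowtie v$ and $\ell+1$ otherwise. If $u\boxplus v$ is undefined, the
condition is $0=1$.}
\label{tab}
\end{table}

Take copies $X^0,\dots,X^T$ of $X$, and write $r^\tau$ for the variable of register
$r$ in $X^\tau$. Our formula is
\begin{equation}\label{eq:phi}
  \Phi\ =\ \bigwedge_{0\le\tau<T}\ \ \bigvee_{\text{cases }\sigma}\ \
  \bigwedge_{\text{registers }r}\ \varphi(\tau,\sigma,r),
\end{equation}
where, for $\sigma=(\ell,u,v)$, the formula $\varphi(\tau,\sigma,r)$ is the
conjunction of
\begin{itemize}
\item[(a)] $P^\tau=\num\ell\ \wedge\ \theta_\sigma(X^\tau,X^{\tau+1})$;
\item[(b)] $r^{\tau+1}=r^\tau$, if $r$ is not the register written in case $\sigma$;
\item[(c)] $P^0=1\ \wedge\ r^0=\num{b}$, if $\tau=0$, where $b$ is the initial
  content of $r$;
\item[(d)] $0=1$, if $\tau=T-1$ and line $\ell$ is not \textsf{accept}.
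\end{itemize}

\begin{lemma}\label{lem:correct}
$\Phi$ is satisfiable iff $M$ with word size $w$ accepts $I$ within $T$ steps.
\end{lemma}
\begin{proof}
Let $X^\tau$ be a configuration and $X^{\tau+1}$ any real vector. We claim that
some case satisfies (a) and (b) for all $r$ iff $X^{\tau+1}$ is a next
configuration of $X^\tau$. Indeed, (a) forces $\ell$ to be the current line.
Wherever $u$ or $v$ matters, (a) also forces it to be the word that the instruction
reads or guesses. For these values, the rest of $\theta_\sigma$ states exactly the
effect of the instruction on $P$ and on the register written, and (b) states that
no other register changes. This proves the claim.

In a satisfying assignment, $X^0$ is the initial configuration by (c). By the claim
and induction, $X^0,\dots,X^T$ is a run. In particular, the variables $W^\tau_a$
hold words, although no separate constraint says so. By (d), the run accepts.
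Conversely, an accepting run, continued to $T$ steps, satisfies $\Phi$.
\end{proof}

\begin{lemma}\label{lem:succinct}
A circuit describing $\Phi$ can be computed in time $\poly(n,p,w)$.
\end{lemma}
\begin{proof}
The triples $(\tau,\sigma,r)$ correspond to the bit strings $z$ of one length
$\kappa=p+O(w)$. Write each large connective in \eqref{eq:phi} as a complete binary
tree. Then the first $\kappa$ levels of $\Phi$ form a complete binary tree whose
labels depend only on the level, and the path $z$ leads to the subformula
$\varphi(z)$. Given $I$ and $z$, we can write down $\varphi(z)$ in time
$\poly(n,p,w)$. This takes at most one word operation and a constant number of
numerals and variable names, each name having $O(p+w)$ bits. So $\Phi$ has
polynomial depth. Let $N$ be a polynomial that exceeds both this depth and the
length of the names.

Give the root the number $1$, and the children of node $\nu$ the numbers $2\nu$ and
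$2\nu+1$. Then the parent of $\nu$ is $\lfloor\nu/2\rfloor$, and the binary digits
of $\nu$ after the leading one spell the path to $\nu$. If there are fewer than
$\kappa$ such digits, their number determines the label. Otherwise, write down
$\varphi(z)$ for the first $\kappa$ digits $z$, and follow the remaining digits
inside $\varphi(z)$. The number $\nu$ is unused if $\nu=0$ or the path leaves the
formula. This algorithm runs in polynomial time, so it can be converted in
polynomial time into a circuit on $N$ inputs with $I$ hardwired \cite[Ch.~6]{AB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A real RAM decides $\succETR$ in exponential time: it evaluates the circuit on all
inputs to obtain the formula, guesses the variables, and evaluates the formula.
For hardness, let $M$ recognize $L$ in time $2^{p(n)}$ for a polynomial $p$. Take
$T=2^{p(n)}$ and $w=c\,p(n)+c$, with $p$ and $c$ sufficiently large. By
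Lemmas~\ref{lem:correct} and~\ref{lem:succinct}, mapping $I$ to the circuit for
$\Phi$ is a polynomial-time reduction from $L$ to $\succETR$.
\end{proof}

The algorithm allows negations anywhere, while $\Phi$ contains neither $\neg$ nor
$\le$. So the theorem holds both for the general formulas of \cite{BDLZ} and for
the restricted ones of \cite{ZBL}. If $M$ runs in polynomial time, we can take
$p,w=O(\log n)$ and write out $\Phi$ in full. This proves $\ER=\realNP$.

\section{Separating the Two Real Classes}\label{sec:sep}

We use two classical facts: $\ER\subseteq\PSPACE$, due to Canny \cite{Canny}, and
$\PSPACE\neq\EXPSPACE$, by the space hierarchy theorem \cite[Ch.~4]{AB}. The
padding step below is the one behind the translation theorems of \cite{BDLZ}. The
point is that it already gives the separation.

\begin{corollary}
$\ER\subsetneq\succR$.
\end{corollary}
\begin{proof}
We have $\ER\subseteq\PSPACE\subseteq\realNEXP=\succR$. Suppose that all these
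classes are equal. Let $A$ be decidable in space $2^{q(n)}$ for a polynomial $q$.
The language $\{I\,0\,1^{2^{q(|I|)}} : I\in A\}$ lies in $\PSPACE$, so it reduces
to $\ETR$ in polynomial time. In exponential time, a real RAM can pad its input,
apply this reduction, and guess and check a solution. Hence
$A\in\realNEXP=\PSPACE$. Thus $\EXPSPACE=\PSPACE$, a contradiction.
\end{proof}

\section{Existential Second-Order Logic over the Reals}\label{sec:eso}

The logic $\ESO_S(O,E,C)$ speaks about finite structures \cite{HKVV}. Its terms are
built from constants in $C$ and expressions $f(\vec x)$ by the operations in $O$,
where $\Sigma$ denotes summation over the domain. Its atoms are first-order atoms
and comparisons of terms by a relation in $E$. Formulas are built from atoms and
negated atoms by $\wedge$, $\vee$, $\exists x$, $\forall x$, and $\exists f$, where
$f$ ranges over functions from tuples of elements to $S$. The loose fragment
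$\LESO_S(O,E,C)$ forbids negated comparisons. In model checking, the input is a
sentence and a structure with rational weights.

\begin{theorem}\label{thm:eso}
Let $S$ be $\R$ or an interval $[a,b]\supseteq[0,1]$ with rational
endpoints.\footnote{Hardness holds for all endpoints. The upper bound needs some
such assumption, as a noncomputable endpoint makes the problem undecidable.}
Let $\{0,1\}\subseteq C\subseteq\mathbb Q$, let $O\subseteq\{+,\times,\Sigma\}$
contain $\times$ and one more operation, and let $E\subseteq\{\le,<,=\}$ contain
$\le$ or $=$. Then model checking is $\succR$-complete for both $\LESO_S(O,E,C)$
and $\ESO_S(O,E,C)$.
\end{theorem}

\begin{proofidea}
Turn $\Phi$ into equations of constant size, and scale a solution into $[0,1]$. One
function symbol then holds all unknowns. The circuit that lists the equations need
not be arithmetized, since first-order quantifiers over a two-element domain can
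range over its gate values. The full proof is in Appendix~\ref{app}.
\end{proofidea}

\section{ETR with Exponential Sums}\label{sec:sum}

The problem $\sumETR$ extends $\ETR$ by terms $\sum_{e=0}^1s$, and $\ER^\Sigma$ is
its closure under polynomial-time reductions. Bl\"aser et al.\ characterize this
class as $\realNP$ with an oracle for Valiant's class $\VNP_\R$. As in their proof,
we take the oracle to be the permanent.\footnote{Some such convention is necessary,
because $\VNP_\R$ is nonuniform and contains uncomputable sequences of constants.}
The additional instruction $R[i]\gets\per(R[W[j]],\dots,R[W[k]])$ reads a block of
registers, row by row, as a square matrix. It is undefined if the length of the
block is not a positive square. As in \cite{BDLZ}, the inclusion of $\ER^\Sigma$ in
the oracle class rests on Valiant's construction.

\begin{theorem}[Valiant \cite{Valiant}; see {\cite[Ch.~21]{BCS}}]\label{thm:valiant}
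From an arithmetic formula $g(x,e_1,\dots,e_k)$ with rational constants, one can
construct in polynomial time a square matrix whose entries are rational constants
or variables from $x$, and whose permanent is $\sum_{e\in\{0,1\}^k}g(x,e)$.
\end{theorem}

\begin{theorem}
$\ER^\Sigma=\realNP^{\VNP_\R}$, and one oracle call suffices.
\end{theorem}
\begin{proof}
For ``$\supseteq$'', add one row to the upper half of Table~\ref{tab}. The oracle
instruction writes $R_i$. If $v-u+1=m^2$ for an integer $m\ge1$, arrange
$R_u,\dots,R_v$ as a matrix $(a_{gh})$ and take the condition
\[
  W_j=\num u\ \wedge\ W_k=\num v\ \wedge\
  R'_i=\sum_{e\in\{0,1\}^m}\ \prod_{h=1}^m(2e_h-1)\ \prod_{g=1}^m\ \sum_{h=1}^m e_ha_{gh}.
\]
Otherwise take $0=1$. The last term is Ryser's formula for the permanent
\cite{Ryser}. Only its outer sum uses summation operators, and $-1$ is supplied by
a variable $\mu$ with $\mu+1=0$. Lemma~\ref{lem:correct} holds with the same proof.
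Since $p,w=O(\log n)$, the instance $\Phi$ of $\sumETR$ can be written out in
polynomial time.

For ``$\subseteq$'', let $s_1,\dots,s_d$ be the terms compared in a given instance.
The machine guesses the variables and values $y_1,\dots,y_d$ for these terms, and
checks the comparisons and the Boolean part on the $y_i$. It remains to verify that
$s=(y_1-s_1)^2+\dots+(y_d-s_d)^2$ vanishes. Write the squares as products, and give
the $k$ summation operators in $s$ distinct fresh variables $e_1,\dots,e_k$. Let
$g$ be the formula obtained by replacing every operator $\sum_{e_i=0}^1$ with a
factor $2$. Then $s$ is the expectation of $g$ for independent uniform bits $e_i$.
This follows by induction on subterms, with their free variables held fixed:
expectation is linear, the two factors of a product bind disjoint sets of bits, and
$\sum_{e_i=0}^1$ is twice the expectation over $e_i$. So $2^ks=\sum_eg$, and by
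Theorem~\ref{thm:valiant} one oracle call evaluates this sum.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses little about the instruction set. It
applies whenever an instruction reads a bounded number of words, the word
operations are computable in time $\poly(w)$, and the real operations and tests
are defined by quantifier-free formulas. The price is size, since $\Phi$ has about
$T\cdot2^{3w}$ parts. This costs nothing for polynomial or exponential time, but
the construction is not suited to tight time bounds.

\begin{thebibliography}{99}\small

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\R$-complete. \emph{J.~ACM} 69(1), 2022.

\bibitem{AB} S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

\bibitem{BDLZ} M.~Bl\"aser, J.~D\"orfler, M.~Li\'skiewicz, and B.~van der Zander.
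The existential theory of the reals with summation operators.
In \emph{ISAAC 2024}, LIPIcs 322, article 13. arXiv:2405.04697.

\bibitem{BSS} L.~Blum, M.~Shub, and S.~Smale.
On a theory of computation and complexity over the real numbers.
\emph{Bull.\ Amer.\ Math.\ Soc.} 21, 1989.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A.~Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Canny} J.~Canny.
Some algebraic and geometric computations in PSPACE. In \emph{STOC 1988}.

\bibitem{Cook} S.~A.~Cook.
The complexity of theorem-proving procedures. In \emph{STOC 1971}.

\bibitem{EHM} J.~Erickson, I.~van der Hoog, and T.~Miltzow.
Smoothing the gap between NP and $\exists\R$. In \emph{FOCS 2020}. arXiv:1912.02278.

\bibitem{GV} D.~Grigoriev and N.~Vorobjov.
Solving systems of polynomial inequalities in subexponential time.
\emph{J.~Symbolic Comput.} 5, 1988.

\bibitem{HKVV} M.~Hannula, J.~Kontinen, J.~Van den Bussche, and J.~Virtema.
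Descriptive complexity of real computation and probabilistic independence logic.
In \emph{LICS 2020}. arXiv:2003.00644.

\bibitem{IIM} D.~Ibeling, T.~Icard, and M.~Moss\'e.
On probabilistic and causal reasoning with summation operators.
arXiv:2405.03069, 2024.

\bibitem{KMMB} J.~C.~Kirn, L.~Meijer, T.~Miltzow, and H.~L.~Bodlaender.
On equivalent characterizations of the polynomial hierarchy in abstract models of
computation. arXiv:2510.05894, 2025.

\bibitem{Miltzow} T.~Miltzow.
Beyond bits: An introduction to computation over the reals. arXiv:2603.29427, 2026.

\bibitem{PY} C.~H.~Papadimitriou and M.~Yannakakis.
A note on succinct representations of graphs. \emph{Inform.\ Control} 71, 1986.

\bibitem{Ryser} H.~J.~Ryser.
\emph{Combinatorial Mathematics}. Mathematical Association of America, 1963.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Fixed points, Nash equilibria, and the existential theory of the reals.
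\emph{Theory Comput.\ Syst.} 60, 2017.

\bibitem{Valiant} L.~G.~Valiant.
Completeness classes in algebra. In \emph{STOC 1979}.

\bibitem{ZBL} B.~van der Zander, M.~Bl\"aser, and M.~Li\'skiewicz.
The hardness of reasoning about probabilities and causality.
In \emph{IJCAI 2023}. arXiv:2305.09508.

\end{thebibliography}

\appendix
\section{Proof for Section~\ref{sec:eso}}\label{app}

The first step below is Tseitin's transformation, as used over the reals in
\cite{SS}. The second is the scaling argument of \cite{AAM,ZBL,BDLZ}. Expressing
$+$ by $\Sigma$ in the third step follows \cite{BDLZ}. We need one bound from real
algebraic geometry.

\begin{theorem}[Grigoriev and Vorobjov \cite{GV}]\label{thm:ball}
There is a constant $\gamma$ with the following property. If an integer polynomial
in $m$ variables, of degree at most $d\ge2$ and with coefficients of at most $B$
bits, has a real zero, then it has one of norm at most $2^{Bd^{\gamma m}}$.
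\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eso}]
For the upper bound, a real RAM evaluates the sentence recursively and guesses a
table of values in $S$ whenever it meets $\exists f$. This is correct because only
atoms are negated. The number of calls and the size of each table are at most
exponential, so Theorem~\ref{thm:main} applies.

For hardness, let $L\in\succR=\realNEXP$, and let $\Phi$ be the formula
\eqref{eq:phi} for an input of length $n$. Call a system of equations \emph{local}
if its unknowns have names of a common length $\poly(n)$, each equation arises by
substituting unknowns into an integer polynomial from a fixed finite list, and one
can decide in time $\poly(n)$ whether a given substitution belongs to the system.

\emph{Step 1: a local system.}
Keep the variables of $\Phi$, and add unknowns $y_\nu,y'_\nu$ for each node $\nu$.
At a leaf, equate $y_\nu$ with the label. At a node with left child $\lambda$ and
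right child $\rho$, equate $y_\nu$ with the entry below its label:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
 + & \cdot & = & < & \wedge & \vee\\[2pt]
 y_\lambda+y_\rho & y_\lambda y_\rho & y_\lambda-y_\rho &
 (y_\rho-y_\lambda)(y'_\nu)^2-1 & y_\lambda^2+y_\rho^2 & y_\lambda y_\rho
\end{array}
\]
Finally, require $y_1=0$ at the root. By induction, $y_\nu$ is the value of an
arithmetic node, and a Boolean node with $y_\nu=0$ is true. Conversely, for given
values of the variables of $\Phi$, we can choose the $y'_\nu$ so that $y_\nu=0$ at
all true atoms, and hence at all true nodes. So the system is solvable iff $\Phi$
is satisfiable. It has degree at most $3$, and it is local by
Lemma~\ref{lem:succinct}.

\emph{Step 2: values in $[0,1]$.}
Apply Theorem~\ref{thm:ball} to the sum of the squares of the equations. If the
system is solvable, it has a solution of norm at most $2^{2^K}$, where $K=2^{q(n)}$
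for a suitable polynomial $q$. Add unknowns $\varepsilon_0,\dots,\varepsilon_K$
with $2\varepsilon_0=1$ and $\varepsilon_{j+1}=\varepsilon_j^2$, so that
$\varepsilon_K=2^{-2^K}$. In the old equations, replace each unknown $\xi$ by
$(\xi^+-\xi^-)/\varepsilon_K$ and multiply by $\varepsilon_K^3$. The new system is
local. If $\Phi$ is satisfiable, it has a solution with all values in $[0,1]$.
Otherwise it has no real solution.

\emph{Step 3: the sentence.}
Take the structure with domain $\{0,1\}$ and the unary relation $\{1\}$. Tuples of
first-order variables now range over bit strings, and a function $f$ assigns values
to the names of the unknowns. For each polynomial $Q$ in the list, take a
polynomial-size circuit deciding whether a tuple $\vec\imath$ of names, substituted
into $Q$, gives an equation of the system. A quantifier-free first-order formula
$\Gamma_Q(\vec\imath,\vec g)$ of polynomial size, with negations on atoms only,
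says that $\vec g$ is \emph{not} the list of gate values of an accepting
evaluation on $\vec\imath$.

Write $Q=0$ as $M_1+\dots+M_s=M'_1+\dots+M'_s$, where $s\ge2$ is a power of two and
each summand is $0$, $1$, or a product of arguments of $Q$. Let $\Delta_Q$ be this
equation with the values of $f$ at the names in $\vec\imath$ as arguments. The
sentence is
\[
  \exists f\ \bigwedge_Q\ \forall\vec\imath\ \forall\vec g\ \
  \bigl(\Gamma_Q(\vec\imath,\vec g)\vee\Delta_Q\bigr).
\]
If $+\notin O$, then $\Sigma\in O$. In that case, let $\vec\jmath$ be a tuple of
$\log_2s$ variables encoding a number in $\{1,\dots,s\}$, and replace $\Delta_Q$ by
\[
  \exists h\,\exists h'\ \Bigl(
  \sum_{\vec\jmath}h(\vec\jmath)=\sum_{\vec\jmath}h'(\vec\jmath)\ \wedge\
  \forall\vec\jmath\ \bigwedge_{k=1}^s
  \bigl(\vec\jmath\neq k\ \vee\ (h(\vec\jmath)=M_k\wedge h'(\vec\jmath)=M'_k)\bigr)\Bigr),
\]
where $\vec\jmath\neq k$ is first-order. If $E$ lacks $=$, write each equation
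between terms as two inequalities.

The sentence is computable in polynomial time and lies in $\LESO_S(O,E,C)$, hence
also in $\ESO_S(O,E,C)$. Any witness $f$ is a real solution of the system.
Conversely, for a solution with values in $[0,1]$, all $M_k$ and $M'_k$ lie in
$[0,1]$ too, so $f$, $h$, and $h'$ can be chosen with values in $[0,1]\subseteq S$.
Thus the sentence holds in the structure iff the input belongs to $L$.
\end{proof}

\end{document}
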